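\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rems}[Thm]{Remarks}
\numberwithin{equation}{Thm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\sO}{\mathcal O}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sA}{\mathcal A}
\newcommand{\sS}{\mathcal S}
\newcommand{\bH}{\mathbf H}
\newcommand{\HDP}{H^{\mathrm{DP}}_c}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\CT}{\operatorname{CT}}
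\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\dt}{\delta}
\newcommand{\sg}{\sigma}
\newcommand{\vep}{\varepsilon}
\newcommand{\ol}{\overline}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Cherednik algebras with divided powers]{Rational Cherednik algebras with divided powers in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\HDP$ be the maximal divided power extension of the rational Cherednik algebra of a Weyl group, which Kalinov and Kruglyak studied in type $A_1$. In every type we prove that it is free over $R$ and over $R[c]$, where $R$ is a principal ideal domain of characteristic zero, and for $c\notin\frac12+\Z$ we describe it without Dunkl operators. We then study its reduction modulo $p$. For the symmetric group $\mathfrak S_n$, every prime $p$, and $c$ in a complete discrete valuation ring, the reduction embeds in the algebra of $n!\times n!$ matrices over Grothendieck's differential operators on affine $n$-space. This embedding is onto if and only if $c$ is not a $p$-adic integer.
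\end{abstract}

\sloppy\maketitle

\section{Introduction}

In characteristic $p$ a rational Cherednik algebra has a large centre, and its polynomial representation is far from faithful (see \cite{BFG,BC}). For enveloping algebras and Weyl algebras the corresponding defect is repaired by adjoining divided powers. D. Kalinov and L. Kruglyak \cite{KK} proposed to do the same for Cherednik algebras. Their maximal divided power extension $\HDP$ consists of all elements of the Cherednik algebra over the fraction field which preserve the integral polynomial ring. They treated type $A_1$. There they proved that $\HDP$ is free over $R$ and over $R[c]$, where $R$ is a principal ideal domain of characteristic zero, found a basis over $R[c]$, and gave an intrinsic construction for most parameters. As far as we know, the structure of $\HDP$ has remained open in all higher ranks.

We prove in \ref{free} that the freeness theorem holds for every Weyl group $W$. In \ref{realization} we show, again for every $W$, that if $c\notin\frac12+\Z$ then $\HDP$ is the stabilizer of one explicit module inside an algebra $\sD$ of differential operators which does not depend on $c$.

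Our main result concerns the reduction modulo $p$. Let $R$ be a complete discrete valuation ring of characteristic zero with residue field $k$ of characteristic $p$, and let $c\in R$. For $W=\mathfrak S_n$ acting on $R[x_1,\dots,x_n]$ there is a natural embedding
$$\HDP(R)\otimes_Rk\longrightarrow\Mat_{n!}\big(D(k[e_1,\dots,e_n])\big),$$
where $D$ denotes Grothendieck's ring of differential operators and the $e_i$ are the elementary symmetric polynomials. We prove in \ref{main} that, for all $n\geq2$ and all $p$, it is an isomorphism if and only if $c\notin\Z_p$. In particular this determines the fibre of $\HDP(\Z[c])$ over $\F_p(c)$ for every prime, including the primes dividing $n!$. For a general Weyl group we obtain the same isomorphism when $p\nmid|W|$ and the residue of $c$ is not in $\F_p$. We do not construct an explicit basis over $R[c]$, and for $c\in\Z_p$ we prove that the image is proper without describing it.

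Section 2 contains the definitions and the known results that we use. In \S3 we show that for $c\notin\Z_p$ the Jack polynomials and the monomial symmetric polynomials define equivalent $p$-adic norms, uniformly in the degree (see \ref{norms}). This allows us to approximate differential operators by elements of the Cherednik algebra in \ref{spherical}. The theorems are proved in \S4.

The following notation is fixed. The letter $R$ will denote a complete discrete valuation ring as above, with uniformizer $\pi$, residue field $k$ and absolute value $|\cdot|$. Thus $\Z_p\subseteq R$. The letter $q$ denotes a power of $p$. We put $(t)_m=t(t+1)\cdots(t+m-1)$, and $\partial^{(a)}=\prod_i\partial_i^{a_i}/a_i!$ for $a\in\N^n$. For a polynomial ring $B$ over a commutative ring, $D(B)$ is the free $B$-module on the divided derivatives $\partial^{(a)}$ in the variables of $B$, regarded as an algebra of operators on $B$.

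\section{The rational Cherednik algebra and Jack polynomials}

Let $(X,\Phi,X^\vee,\Phi^\vee)$ be a reduced root datum with $\Phi\neq\emptyset$ and $X$ of rank $n$. Let $W$ be its Weyl group, $d_1,\dots,d_n$ the degrees of $W$, and $\dt=\prod_{\al>0}\al$. For a commutative ring $A$ put $\sO_A=A\otimes\Sym X$ and $B_A=\sO_A^W$.

\begin{Def}[cf. \cite{KK}]
Let $A$ be a Noetherian domain of characteristic zero with fraction field $K$, and let $c\in A$. The rational Cherednik algebra $\bH_c$ is the subalgebra of $\End_K(\sO_K)$ generated by $\sO_K$, $W$ and the Dunkl operators
$$y_\xi=\partial_\xi-c\sum_{\al>0}\langle\al,\xi\rangle\,\al^{-1}(1-s_\al)\qquad(\xi\in X^\vee).$$
Its maximal divided power extension is
$$\HDP(A)=\{u\in\bH_c\mid u\sO_A\subseteq\sO_A\}.$$
\end{Def}

Let $\sE(A)$ be the $\sO_A[\dt^{-1}]$-span of the operators $\partial^{(a)}w$, where $w\in W$ and the derivatives are taken with respect to a basis of $X$. The Dunkl operators commute. By the PBW theorem \cite{EG}, the elements $y^aw$ form a basis of $\bH_c$ as a left $\sO_K$-module, and a basis of $\sE(K)$ as a left $\sO_K[\dt^{-1}]$-module. We write $e$ and $e_-$ for the trivial and sign idempotents of $\Q W$.

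Let $\sD(A)$ be the algebra of $A$-linear differential operators on $\sO_A$ viewed as a $B_A$-module. It consists of the operators killed by all sufficiently long iterated commutators with elements of $B_A$. Since $\sO_K$ and $W$ act $B_K$-linearly and $[y_\xi,b]=\partial_\xi(b)$ for $b\in B_K$, we have
$$\bH_c\subseteq\sD(K),\qquad \HDP(A)=\bH_c\cap\sD(A).$$

We say that $A$ is \emph{good} if $|W|\in A^\times$ or the root datum is that of $GL_n$. In these cases the following facts are standard (see \cite{De}). The ring $B_A$ is a polynomial ring in $n$ homogeneous variables, its formation commutes with base change, and $\sO_A$ is free over it of rank $|W|$. Hence
\begin{equation}\label{matrix}
\sD(A)\cong\Mat_{|W|}(D(B_A)).
\end{equation}
Moreover $\sO_A[\dt^{-1}]$ is \'etale and Galois over $B_A[\dt^{-2}]$ with group $W$, so that $\sD(A)\subseteq\sE(A)$. In particular $\sD(K)\subseteq\sE(K)$ for every root datum. Over $K$ we also have $\Hom_{B_K}(\sO_K,B_K)=\dt^{-1}e_-\sO_K$.

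We need three results from characteristic zero. They are proved in \cite{DJO}, in \cite{Op} (see also \cite{Et}), and in \cite[Theorem 3.1]{BEG}, respectively. Put $\dt^\vee(y)=\prod_{\al>0}y_{\al^\vee}$.

\begin{Prop}\label{char0}
Let $K=\C$.

$(1)$ The pairing $(f,g)\mapsto(f(y)g)(0)$ between $\C\otimes\Sym X^\vee$ and $\sO_\C$ is nondegenerate if $c\notin\bigcup_id_i^{-1}\Z$.

$(2)$ $\dt^\vee(y)(\dt)=|W|\prod_{i=1}^n\prod_{m=1}^{d_i-1}(m-d_ic)$.

$(3)$ If $c\notin\Q$, then $\bH_c$ is simple. In particular $\bH_ce\bH_c=\bH_c$.
\end{Prop}

The last equality holds for $c\notin\Q$ in any field of characteristic zero, since it can be tested over $\Q(c)$, which embeds in $\C$.

Now take the root datum of $GL_n$, so that $\sO_K=K[x_1,\dots,x_n]$. Let $\ka\in K\setminus\Q$. For a partition $\la$ with at most $n$ parts, let $P_\la=P^\ka_\la$ be the monic Jack polynomial with parameter $1/\ka$ in the notation of \cite{Ma}. These polynomials form a basis of $B_K$. Let $\vep_i$ be the standard basis of $\Z^n$, and put $\vep_I=\sum_{i\in I}\vep_i$, $\omega_r=\vep_1+\dots+\vep_r$, $\rho=(n-1,\dots,1,0)$ and
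$$a_{ij}=\la_i-\la_j+\ka(j-i),\qquad h(t)=\frac{(t-\ka)(t-1+\ka)}{t(t-1)}.$$
The formulas below are classical. See \cite{DO} for (1), \cite{St} and \cite[VI.6, VI.10]{Ma} for (2) and (4), \cite{La} for (3), and \cite{HO} for (5). We have written (4) in the form used in \cite{OO}.

\begin{Prop}\label{Jack}
$(1)$ Let $c=-\ka$. For every symmetric polynomial $f$ there is an element of $e\bH_ce$ acting on each $P_\la$ by the scalar $f(\la+\ka\rho)$.

$(2)$ $\displaystyle e_rP_\la=\sum_{|I|=r}\ \prod_{i<j,\ i\notin I,\ j\in I}h(a_{ij})\,P_{\la+\vep_I}$.

$(3)$ $\displaystyle \Big(\sum_i\frac{\partial}{\partial x_i}\Big)P_\la=\sum_{i=1}^n(\la_i+\ka(n-i))\prod_{j>i}h(a_{ij})\,P_{\la-\vep_i}$.

\noindent In $(2)$ and $(3)$ the coefficient vanishes whenever the index is not a partition.

$(4)$ $P_\la=\sum_\mu\psi_{\la/\mu}P_\mu(x_1,\dots,x_{n-1})x_n^{|\la|-|\mu|}$. The sum is over $\la_1\geq\mu_1\geq\la_2\geq\dots\geq\mu_{n-1}\geq\la_n$ and, with $m_j=\mu_j-\la_{j+1}$,
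$$\psi_{\la/\mu}=\prod_{1\leq i\leq j<n}
\frac{(\mu_i-\mu_j+\ka(j-i+1))_{m_j}}{(\la_i-\mu_j+\ka(j-i+1))_{m_j}}\cdot
\frac{(\la_i-\mu_j+1+\ka(j-i))_{m_j}}{(\mu_i-\mu_j+1+\ka(j-i))_{m_j}}.$$

$(5)$ Expand $\dt^\ka=x^{\ka\rho}\prod_{i<j}(1-x_j/x_i)^\ka$ as a formal series. Then $\dt^\ka P_\la$ is an eigenvector, with eigenvalue $(\la+\ka\rho,\la+\ka\rho)$, of
$$S=\sum_i\Big(x_i\frac{\partial}{\partial x_i}\Big)^2-2\ka(\ka-1)\sum_{i<j}\sum_{m\geq1}m\,(x_j/x_i)^m.$$
\end{Prop}

\section{The $p$-adic estimates for Jack polynomials}

In this section the root datum is that of $GL_n$, $K$ is the fraction field of $R$, and $\ka\in R\setminus\Z_p$. Then
$$b\ka\notin\Q_p\quad\text{for every nonzero integer }b.$$
Let $\|\cdot\|$ be the Gauss norm on $\sO_K$, that is, the largest absolute value of a coefficient. It is multiplicative, and the monomials in $e_1,\dots,e_n$ form an orthonormal basis of $B_K$. We use the same symbol for the operator norm.

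We first bound the coefficients of Jack polynomials, and then those of the inverse expansion.

\begin{Lem}\label{upper}
We have $\sup_\la\|P^\ka_\la\|<\infty$.
\end{Lem}
\begin{proof}
Let $b$ be a nonzero integer. The function $t\mapsto|t+b\ka|$ on $\Z_p$ is continuous and nowhere zero, hence locally constant. So it is periodic with some period $q$, and its product over any $q$ consecutive integers is the same. Therefore
$$|(a+b\ka)_m/(a'+b\ka)_m|$$
is bounded independently of $a,a'\in\Z$ and $m\in\N$.

Every fraction in \ref{Jack}(4) has this form with $1\leq b<n$, except the second fraction when $i=j$. That one equals $(\la_j-\mu_j+1)_{m_j}/m_j!$, which is an integer. Thus the $\psi_{\la/\mu}$ are bounded, and the lemma follows by induction on $n$ and the ultrametric inequality.
\end{proof}

\begin{Lem}\label{lower}
There is a constant $C$ such that, for all $f=\sum_\mu f_\mu P^\ka_\mu\in B_K$ and all $\mu$, we have $|f_\mu|\leq C\|f\|$.
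\end{Lem}
\begin{proof}
We use the Harish-Chandra series of \cite{HO} and the invariance of $S$ under $\ka\mapsto1-\ka$. Let $Q^+$ be the monoid generated by the $\vep_i-\vep_{i+1}$. For $\la\in\Z_p^n$ we look for a series
$$\Psi^\ka_\la=x^{\la+\ka\rho}\sum_{\bt\in Q^+}\gamma_\bt(\la)x^{-\bt},\qquad\gamma_0=1,$$
with $S\Psi^\ka_\la=(\la+\ka\rho,\la+\ka\rho)\Psi^\ka_\la$. This equation says that
$$\big((\bt,\bt-2\la)-2\ka(\bt,\rho)\big)\gamma_\bt(\la)
=2\ka(\ka-1)\sum_{i<j}\sum_{m\geq1}m\,\gamma_{\bt-m(\vep_i-\vep_j)}(\la).$$
For $\bt\neq0$ the integer $(\bt,\rho)$ is positive, so the factor on the left has no zero on $\Z_p^n$. Hence there is a unique solution, and each $\gamma_\bt$ is continuous on $\Z_p^n$. Write
$$\dt^{-\ka}\Psi^\ka_\la=x^\la\sum_{\bt\in Q^+}\Gamma^\ka_\bt(\la)x^{-\bt}.$$
Each $\Gamma_\bt^\ka$ is again continuous. If $\la$ is a partition, this series is $P^\ka_\la$, by \ref{Jack}(5) and uniqueness. Partitions are dense in $\Z_p^n$. So \ref{upper} shows that $|\Gamma^\ka_\bt(\la)|$ is bounded uniformly in $\bt\in Q^+$ and $\la\in\Z_p^n$. All of this applies equally to $1-\ka$, which lies in $R\setminus\Z_p$ and gives the same operator $S$.

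Let $\la,\mu$ be partitions. The series $\Psi^{1-\ka}_{-\mu-\rho}$ has leading term $x^{-\mu-\ka\rho}$, so its eigenvalue is $(\mu+\ka\rho,\mu+\ka\rho)$. Consider the constant term
$$t_{\la\mu}=\CT\big(\Psi^\ka_\la\,\Psi^{1-\ka}_{-\mu-\rho}\big).$$
It is $1$ if $\la=\mu$, and it is $0$ if $\la-\mu\notin Q^+$. If $0\neq\la-\mu\in Q^+$, the two eigenvalues differ by
$$(\la,\la)-(\mu,\mu)+2\ka(\la-\mu,\rho)\neq0.$$
Since $\CT((Sf)g)=\CT(f(Sg))$, we get $t_{\la\mu}=0$ in this case too. Now $\Psi^\ka_\la=\dt^\ka P_\la^\ka$ and $\dt^\ka\dt^{1-\ka}=\dt$. It follows that
$$f_\mu=\CT\Big(f\,\dt\,x^{-\mu-\rho}\sum_{\bt\in Q^+}\Gamma^{1-\ka}_\bt(-\mu-\rho)\,x^{-\bt}\Big).$$
The bound for $\Gamma^{1-\ka}$ now gives the result.
\end{proof}

Let $\|\cdot\|_J$ be the norm on $B_K$ for which the $P_\la$ are orthonormal. The two lemmas say the following.

\begin{Coro}\label{norms}
The norms $\|\cdot\|$ and $\|\cdot\|_J$ on $B_K$ are equivalent.
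\end{Coro}

Let $c=-\ka$. Let $\sS\subseteq D(B_K)$ be the algebra $e\bH_ce$ acting on $B_K$, and let $\ol\sS$ be its closure in the algebra of bounded operators on $B_K$. By \ref{norms} we may compute this closure with either norm. Put $g_i=\la_i-\la_{i+1}$, where $\la_{n+1}=0$. For $1\leq i\leq n$ and a continuous function $\varphi:\Z_p^n\to K$ define
$$Z_iP_\la=P_{\la+\omega_i},\qquad\nabla_iP_\la=g_iP_{\la-\omega_i},\qquad\widehat\varphi\,P_\la=\varphi(\la)P_\la.$$
Thus $P_\la=Z^g(1)$, and the $Z_i$ and $\nabla_i$ satisfy the relations of the Weyl algebra.

\begin{Lem}\label{operators}
The operators $\widehat\varphi$, $Z_i$ and $\nabla_i$ belong to $\ol\sS$. So does every endomorphism of $B_K$ which commutes with $Z_1^q,\dots,Z_n^q$ for some $q$.
\end{Lem}
\begin{proof}
For $\la\in\Z_p^n$ the $i$-th entry of $\la+\ka\rho$ lies in $\ka(n-i)+\Z_p$, and these $n$ cosets are distinct. So the functions $\la\mapsto f(\la+\ka\rho)$ with $f$ symmetric separate the points of $\Z_p^n$. By Kaplansky's Stone--Weierstrass theorem \cite{Ka}, they are uniformly dense in the continuous functions. Since $\|\widehat\varphi\|_J=\sup|\varphi|$, we get $\widehat\varphi\in\ol\sS$ from \ref{Jack}(1).

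Suppose $u\in\sS$ acts by $uP_\la=\sum_\nu u_\nu(\la)P_{\la+\nu}$, with $\nu$ running over a finite subset of $\Z^n$. Choose $q$ so that these $\nu$ are distinct modulo $q$, and let $1_\gamma$ be the characteristic function of a class $\gamma\in(\Z/q)^n$. Then $\sum_\gamma\widehat1_{\gamma+\nu}\,u\,\widehat1_\gamma$ lies in $\ol\sS$ and sends $P_\la$ to $u_\nu(\la)P_{\la+\nu}$.

Taking $u=e_i$ and $\nu=\omega_i$ gives $Z_i\in\ol\sS$, by \ref{Jack}(2). Next take $u=\sum_j\partial/\partial x_j$, which is a Dunkl operator, and $\nu=-\vep_i$. By \ref{Jack}(3), $u_\nu(\la)/g_i$ is a product of factors $(a+b\ka)^{\pm1}$, where $b$ is a nonzero integer and $a$ is an integral affine function of $\la$. So this quotient is continuous and nowhere zero on $\Z_p^n$. Dividing by it, we obtain $Z_{i-1}\nabla_i\in\ol\sS$, where $Z_0=1$. Since $[\nabla_{i-1},Z_{i-1}\nabla_i]=\nabla_i$, induction gives $\nabla_i\in\ol\sS$ for all $i$.

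Finally suppose that $u$ commutes with all $Z_i^q$. For $a\in\{0,\dots,q-1\}^n$ write $uZ^a(1)=f_a(Z)(1)$ with a polynomial $f_a$. Define
$$\varphi_a(\la)=\prod_i\big(g_i(g_i-1)\cdots(g_i-a_i+1)\big)^{-1}\quad\text{if }g\equiv a\bmod q,$$
and $\varphi_a(\la)=0$ otherwise. This is a continuous function on $\Z_p^n$, and $u=\sum_af_a(Z)\nabla^a\widehat\varphi_a$.
\end{proof}

\begin{Prop}\label{spherical}
We have $D(B_K)\subseteq\ol\sS$.
\end{Prop}
\begin{proof}
It suffices to treat $u\in D(B_R)$. We claim that for each $i$
\begin{equation}\label{central}
\|[u,Z_i^q]\|\longrightarrow0\qquad(q\to\infty).
\end{equation}
By \ref{norms} there is $C\geq1$ with $\|Z_i^m\|\leq C$ for all $m$. Let $0<\epsilon<C^{-1}$. The coefficients in \ref{Jack}(2) are uniformly continuous functions of $\la\in\Z_p^n$. So we can choose $q$ with $\|[e_r,Z_i^q]\|\leq\epsilon$ for all $r$. The same bound then holds with $e_r$ replaced by any monomial in $e_1,\dots,e_n$. Put $F=Z_i^q(1)\in B_K$. Applying these commutators to $1$ gives
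$$\|F-Z_i^q\|\leq\epsilon,$$
where $F$ acts by multiplication. From
$$F^m-Z_i^{qm}=\sum_{j=0}^{m-1}F^j(F-Z_i^q)Z_i^{q(m-1-j)}$$
we get $\|F^m-Z_i^{qm}\|\leq\epsilon C\max(1,\|F\|)^{m-1}$. If $\|F\|>1$, this contradicts $\|F^m\|=\|F\|^m$ for large $m$. Hence $F\in B_R$, and
$$\|F^m-Z_i^{qm}\|\leq\epsilon C\quad\text{for all }m.$$
The first derivatives of $F^{p^s}$ lie in $p^sB_R$, and $u$ has finite order. So $\|[u,F^{p^s}]\|\to0$. Therefore $\|[u,Z_i^{qp^s}]\|\leq\epsilon C$ for all large $s$, which proves \eqref{central}.

Let $u_q$ be the operator which commutes with all $Z_i^q$ and agrees with $u$ on the elements $Z^a(1)$, $a\in\{0,\dots,q-1\}^n$. It lies in $\ol\sS$ by \ref{operators}. For $b\in\N^n$ we have
$$(u-u_q)Z^{a+qb}(1)=[u,Z^{qb}]Z^a(1).$$
The $Z_i$ are isometries for $\|\cdot\|_J$, so $\|u-u_q\|_J\leq\max_i\|[u,Z_i^q]\|_J$. This tends to zero by \eqref{central} and \ref{norms}.
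\end{proof}

\section{The structure of $\HDP$ and of its reduction}

We return to an arbitrary root datum and begin with freeness. Over $\Z[c]$ the successive quotients of a filtration of $\HDP$ need not be visibly projective. We avoid them by the Mittag-Leffler argument of \cite{RG}.

\begin{Thm}\label{free}
Let $A$ be a Noetherian domain of characteristic zero and let $c\in A$.

$(1)$ If $A\subseteq A'$ is a flat extension of Noetherian domains, then $\HDP(A)\otimes_AA'=\HDP(A')$.

$(2)$ If $A$ is regular of dimension at most $2$, then $\HDP(A)$ is a free $A$-module. In particular this holds when $A$ is a principal ideal domain, or the polynomial ring in $c$ over one.
\end{Thm}
\begin{proof}
Write $\bH_c$ as an increasing union of finite-dimensional $K$-subspaces $V_m$, and put $F_m=V_m\cap\HDP(A)$. The matrix coefficients with respect to the monomial basis of $\sO_K$ are linear forms on $V_m$. Let $N_m\subseteq\Hom_K(V_m,K)$ be their $A$-span. They separate the elements of $V_m$, so
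$$F_m=\Hom_A(N_m,A)=N_m^*.$$
The generators of $\bH_c$ can be chosen to preserve $\sO_A$, so $F_m$ contains a $K$-basis of $V_m$. Thus $N_m$ lies in the $A$-span of the dual basis and is finitely generated. The formation of $N_m$ and of its dual commutes with flat extension. This proves (1).

Under the hypothesis of (2), the reflexive module $F_m$ is projective, and $F_m^*/N_m=N_m^{**}/N_m$ has finite length. For $m'\geq m$ the image of $F_{m'}^*\to F_m^*$ contains $N_m$. So these images stabilize as $m'$ grows. Hence, for every $A$-module $M$, the inverse system $\Hom_A(F_m,M)=F_m^*\otimes_AM$ satisfies the Mittag-Leffler condition. It follows that
$$\Hom_A(\HDP(A),-)=\varprojlim\Hom_A(F_m,-)$$
is exact, that is, $\HDP(A)$ is projective. It has infinite rank. Over a Noetherian domain, a projective module which is not finitely generated is free \cite{Ba}.
\end{proof}

Next we describe $\HDP(A)$ inside $\sD(A)$. Let $\sg$ be a symbol playing the role of $\dt^{2c}$, subject to
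$$w\sg=\sgn(w)\sg,\qquad\partial_\xi\sg=2c\sum_{\al>0}\langle\al,\xi\rangle\al^{-1}\sg.$$
Then $\sE(K)$, and hence $\sD(K)$, acts on $\sO_K[\dt^{-1}]\sg$. For $f\in\sO_K$ we have
\begin{equation}\label{second}
y_\xi(f\sg)=\Big(\partial_\xi f+c\sum_{\al>0}\langle\al,\xi\rangle\frac{f-s_\al f}{\al}\Big)\sg.
\end{equation}
So $\bH_c$ preserves $\sO_K\sg$. The converse below extends \cite[\S3]{KK}. We reduce it to rank one by localizing along the reflection hyperplanes, in the spirit of \cite{BE}.

\begin{Thm}\label{realization}
Let $A$ be a Noetherian domain of characteristic zero and let $c\in A$ with $c\notin\frac12+\Z$. Then
$$\HDP(A)=\{u\in\sD(A)\mid u(\sO_K\sg)\subseteq\sO_K\sg\}.$$
\end{Thm}
\begin{proof}
Write $\sO=\sO_K$, and let $\sA$ be the stabilizer of $\sO\sg$ in $\sD(K)$. It is an algebra containing $\bH_c$, and we must show that $\sA=\bH_c$. The coefficients of an element of $\sA$ in the basis $y^aw$ lie in $\sO[\dt^{-1}]$. So it suffices to prove $\sA\subseteq\sO_{(\al)}\bH_c$ for each positive root $\al$, where $\sO_{(\al)}$ is the localization at the prime $(\al)$. Put $s=s_\al$ and $x=\al$, and let $t=(t_1,\dots,t_{n-1})$ be a basis of the $s$-invariant linear forms.

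\emph{Step 1: separation of cosets.} An element $u\in\sE(K)$ is a sum of components $u_C$, one for each coset $C=\{w,sw\}$. We claim that if $u$ lies in an $\sO$-subbimodule $\mathcal N$ of $\sE(K)$, then $u_C\in\sO_{(\al)}\mathcal N$.

Let $J_w\subseteq\sO\otimes\sO$ be the kernel of $f\otimes g\mapsto f\,w(g)$. The $w$-component of $u$ is killed by a power of $J_w$. If $w'\notin\{w,sw\}$, then $w'w^{-1}$ does not fix the hyperplane $\al=0$ pointwise. So there is a linear form $g$ with $wg-w'g\notin(\al)$, and $(wg-w'g)\otimes1\in J_w+J_{w'}$. Thus the ideals $J_wJ_{sw}$ belonging to different cosets are comaximal in $\sO_{(\al)}\otimes\sO$. The claim follows from the Chinese remainder theorem.

\emph{Step 2: the local algebra.} Let $H'$ be the algebra generated by $\sO$, $s$, the $\partial/\partial t_i$ and
$$Y=\partial/\partial x-cx^{-1}(1-s).$$
We claim that $H'\subseteq\sO_{(\al)}\bH_c$. Let $H''$ be the set of elements of $\sO_{(\al)}\bH_c$ supported on $\{1,s\}$. Suppose that $u\in\bH_c$ is supported on $\{1,s\}$ and has order $m$, and that $f\in\sO\setminus(\al)$ is $s$-invariant. Then $(\operatorname{ad}f)^{m+1}u=0$, so $f^{m+1}uf^{-1}\in\bH_c$. Every element of $\sO_{(\al)}$ has such a denominator $f$. Hence $H''$ is an algebra. It contains $\sO_{(\al)}$ and $s$. By Step 1 it contains the component of $y_\xi$ on $\{1,s\}$, which differs from $\partial_\xi-c\langle\al,\xi\rangle x^{-1}(1-s)$ by an element of $\sO_{(\al)}$. This proves the claim.

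\emph{Step 3: reduction to one variable.} By Step 1, after multiplying on the right by elements of $W$ and on the left by polynomials prime to $\al$, we need only consider $u\in\sA$ supported on $\{1,s\}$ with coefficients in $\sO[x^{-1}]$. By Step 2 it suffices to show that $u\in H'$.

Let $\sg_0$ be a symbol for $x^{2c}$ with $s\sg_0=-\sg_0$. Complete $\sO$ at a rational point of the hyperplane $x=0$ lying on no other reflection hyperplane. In the completion $\widehat\sO$, the function $(\dt/x)^{2c}$ is represented, up to a constant, by an $s$-invariant unit. So we may identify $\sO\sg$ with a dense subspace of $\widehat\sO\sg_0$. By continuity $u$ preserves $\widehat\sO\sg_0$. Hence it preserves $\widehat\sO\sg_0\cap\sO[x^{-1}]\sg_0=\sO\sg_0$.

Write $u=\sum_iv_iu_i$, where the $v_i$ are linearly independent elements of $D(K[t])$ and the $u_i$ involve only $x^{\pm1}$, $\partial/\partial x$ and $s$. Then each $u_i$ preserves $K[x]$ and $K[x]\sg_0$, and so does each of its homogeneous components.

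\emph{Step 4: rank one.} Put $\theta=x\,\partial/\partial x=xY+c(1-s)\in H'$. A homogeneous component of degree $-j$ has the form
$$v=x^{-j}\Big(f_+(\theta)\frac{1+s}2+f_-(\theta)\frac{1-s}2\Big)$$
with polynomials $f_\pm$. If $j\leq0$, then $v\in H'$. If $j>0$, then $v$ kills $x^i$ and $x^i\sg_0$ for $0\leq i<j$. Exactly $j$ of these $2j$ vectors have each $s$-parity. Vectors of the same parity have distinct $\theta$-eigenvalues, because $2c$ is not an odd integer. So $f_+$ and $f_-$ each have $j$ prescribed distinct roots. The operator $Y^j$ has the same form, with monic polynomials of degree $j$, and it kills the same vectors. Therefore $v\in Y^jK[\theta,s]\subseteq H'$.
\end{proof}

We now pass to characteristic $p$. Let $c\in R$ and assume that $R$ is good. By \eqref{matrix}, $\sD(R)$ is the unit ball of $\sD(K)$ for the operator norm attached to the Gauss norm, and $\sD(R)\otimes_Rk=\sD(k)$. Since $\HDP(R)=\bH_c\cap\sD(R)$, we obtain an injective homomorphism
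$$\iota_c:\HDP(R)\otimes_Rk\longrightarrow\sD(k)\cong\Mat_{|W|}(D(B_k)).$$
It is onto exactly when $\sD(R)=\HDP(R)+\pi\sD(R)$. By iteration, this holds exactly when $\bH_c$ is dense in $\sD(K)$.

\begin{Prop}\label{closed}
Assume that $R$ is good and $c\in\Z_p$. Then $\bH_c$ is not dense in $\sD(K)$. If in addition $c\notin\frac12+\Z$, then $\bH_c$ is closed in $\sD(K)$.
\end{Prop}
\begin{proof}
All binomial coefficients $\binom{2c}{m}$ lie in $\Z_p$. So $\sE(R)$, and hence $\sD(R)$, preserves $\sO_R[\dt^{-1}]\sg$. Thus the action of $\sD(K)$ on $\sO_K[\dt^{-1}]\sg$ is continuous for the Gauss norm. The subspace $\sO_K\sg$ is closed, because each ideal $\dt^m\sO_K$ is a graded subspace of $\sO_K$ with finite-dimensional components and is therefore closed. By \eqref{second}, every element of the closure of $\bH_c$ preserves $\sO_K\sg$.

The operator $\al^{-1}(1-s_\al)\in\sD(K)$ sends $\sg$ to $2\al^{-1}\sg$, so it is not in this closure. The second statement follows from \ref{realization} with $A=K$.
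\end{proof}

\begin{Thm}\label{main}
$(1)$ Let the root datum be that of $GL_n$, $n\geq2$, and let $p$ be any prime. Then
$$\iota_c:\HDP(R)\otimes_Rk\longrightarrow\Mat_{n!}\big(D(k[e_1,\dots,e_n])\big)$$
is an isomorphism if and only if $c\notin\Z_p$.

$(2)$ Let the root datum be arbitrary and suppose $p\nmid|W|$. Then $\iota_c$ is an isomorphism if the residue of $c$ is not in $\F_p$, and it is not an isomorphism if $c\in\Z_p$.
\end{Thm}
\begin{proof}
In view of \ref{closed}, it remains to prove that $\bH_c$ is dense in the stated cases. Let $\ol\bH_c$ be its closure in $\sD(K)$.

(1) Let $c\notin\Z_p$. Restriction to $B_K$ identifies $e\sD(K)e$ with $D(B_K)$, and the two norms are equivalent because $e$ is bounded. So $e\sD(K)e\subseteq\ol\bH_c$ by \ref{spherical}. Since $c\notin\Q$, \ref{char0}(3) gives $1=\sum_ja_jeb_j$ with $a_j,b_j\in\bH_c$. Then every $u\in\sD(K)$ satisfies
$$u=\sum_{j,l}a_j(eb_jua_le)b_l\in\ol\bH_c.$$

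(2) Let $G$ be the operator $f\mapsto\dt^\vee(y)(\dt f)$ on invariant polynomials. It is a shift operator in the sense of \cite{Op}. It has degree zero and belongs to $e\bH_ce$.

First regard $c$ as an indeterminate over $\Z[1/|W|]$, and let $N$ be the number of positive roots. Then $G$ is a polynomial in $c$ of degree at most $N$. The coefficient of $c$ in a Dunkl operator is linear over the invariants. Hence so is the coefficient of $c^N$ in $G$, and by \ref{char0}(2) it is the scalar $(-1)^N|W|\prod_id_i^{d_i-1}$. So the determinant of $G$ on the invariants of any given degree is a polynomial in $c$ whose leading coefficient is a unit of $\Z[1/|W|]$.

Suppose that $Gf=0$ for some complex value of $c$ and some invariant $f\neq0$. Then $\dt f$ is orthogonal to all anti-invariants under the pairing of \ref{char0}(1). By $W$-invariance it is orthogonal to everything, so $c\in\bigcup_id_i^{-1}\Z$. Thus all roots of the above determinants lie in $\Z[1/|W|]$.

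Now return to $c\in R$ with residue outside $\F_p$. By the preceding paragraphs, $G$ is invertible on $B_R$. Its reduction $\ol G\in D(B_k)$ commutes with the $q$-th powers of the variables of $B_k$ for large $q$. The degree zero endomorphisms with this property form a finite-dimensional algebra. So there is a polynomial $f$ over $R$ with $\|1-Gf(G)\|<1$. Then
$$G^{-1}=f(G)\sum_{m\geq0}(1-Gf(G))^m$$
is a norm limit of polynomials in $G$. Consequently
$$\tau:=\dt^{-1}e_-=G^{-1}\dt^\vee(y)e_-\in\ol\bH_c,$$
and hence $\Hom_{B_K}(\sO_K,B_K)=\tau\sO_K\subseteq\ol\bH_c$.

The Jacobian of the basic invariants is a nonzero multiple of $\dt$. So each derivation $\eta$ of $B_K$ has the form $\dt^{-1}\sum_jf_j\partial_{\xi_j}$ with $f_j\in\sO_K$, and $\eta e=\tau\sum_jf_jy_{\xi_j}e\in\ol\bH_c$. Therefore $D(B_K)e\subseteq\ol\bH_c$. By \eqref{matrix},
$$\sD(K)=\sO_K\cdot D(B_K)e\cdot\Hom_{B_K}(\sO_K,B_K)\subseteq\ol\bH_c.\qedhere$$
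\end{proof}

\begin{Coro}\label{generic}
$(1)$ Let $c$ be an indeterminate. If the root datum is that of $GL_n$, or if $p\nmid|W|$, then
$$\HDP(\Z[c])\otimes_{\Z[c]}\F_p(c)\cong\Mat_{|W|}\big(D(\F_p(c)[b_1,\dots,b_n])\big),$$
where $b_1,\dots,b_n$ are basic invariants.

$(2)$ Let the root datum be that of $GL_n$. Let $A$ be the ring of integers of a number field, let $c\in A$, and let $\mathfrak p$ be a prime of $A$ above $p$. Then $\HDP(A)\otimes_AA/\mathfrak p\to\sD(A/\mathfrak p)$ is an isomorphism if and only if the image of $c$ in the $\mathfrak p$-adic completion of $A$ is not in $\Z_p$.
\end{Coro}
\begin{proof}
Apply \ref{free}(1) and \ref{main}, taking for $R$ the completion of $\Z[c]_{(p)}$ in (1) and the completion of $A_{\mathfrak p}$ in (2).
\end{proof}

\begin{Rems}
(1) When $\iota_c$ is onto, the reduction of $\HDP$ is independent of $c$ and is Morita equivalent to $D(B_k)$. It also has an explicit basis. If $\{h_w\}_{w\in W}$ is a basis of $\sO_k$ over $B_k$ with dual basis $\{h_w^*\}$, one can take the operators $h_w\,b^a\,\partial^{(a')}\,h_{w'}^*$, where $w,w'\in W$, $a,a'\in\N^n$, and the derivatives are taken in the basic invariants $b_i$.

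(2) For $GL_n$ and $c\notin\frac12+\Z$, \ref{closed} and \ref{main} leave only two possibilities: $\bH_c$ is closed in $\sD(K)$ if $c\in\Z_p$, and dense otherwise. The distinction is not determined by the residue of $c$. For example, $\bH_0$ is closed, while $\bH_c$ is dense for $c=p^m\sqrt p$ and every $m\geq0$.
\end{Rems}

The proof of \ref{upper} depends on the branching rule, which is special to type $A$. We expect the resulting criterion to hold in general.

\begin{Conj}
For any root datum with $p\nmid|W|$, the map $\iota_c$ is an isomorphism for every $c\in R\setminus\Z_p$.
\end{Conj}

By \ref{main}(2), the case which remains is that of $c\notin\Z_p$ with residue in $\F_p$.

\end{document}
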